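\documentclass[12pt,reqno]{amsart}

\title[Generalized entropic projections]{A Short Proof of L\'eonard's Theorem on Generalized Entropic Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb, amsmath, amsfonts, enumerate}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remarks}[equation]{Remarks}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\icor}{icor}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\YYo}{\mathcal{Y}_o}
\newcommand{\XXo}{\mathcal{X}_o}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CCb}{\overline{\mathcal{C}}}
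\newcommand{\Ib}{\bar I}
\newcommand{\pb}{\bar p}
\newcommand{\lmax}{\lambda_{\diamond}}
\newcommand{\lmaxs}{\lambda_{\diamond}^*}
\newcommand{\Qd}{Q_\diamond}
\newcommand{\fd}{f_\diamond}
\newcommand{\lh}{\hat\ell}
\newcommand{\IZ}{\int_{\ZZ}}
\newcommand{\yt}{\langle y,\theta\rangle}
\newcommand{\pc}{\mathrm{P}_C}
\newcommand{\pbc}{\overline{\mathrm{P}}_C}
\newcommand{\dc}{\mathrm{D}_C}
\newcommand{\step}[1]{\par\medskip\noindent$\bullet$\ \emph{#1.}}

\begin{document}

\begin{abstract}
The minimizing sequences of an entropy on a convex set may converge
to a measure outside this set. L\'eonard identified their limit with
the absolutely continuous part of the minimizers of an extended
entropy on the dual of an Orlicz space. We give a short proof, based
on the Hahn--Banach theorem, Young's inequality and Csisz\'ar's
midpoint argument. With finitely many moment constraints, it works
under a weaker qualification than the original one. Two parts of the
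original statement are false as printed: the case of a constraint set
with nonempty interior, and the convergence in variation for
integrands which depend on the point. We give counterexamples, prove
corrected statements, and determine exactly when the problem and its
extension have the same value.
\end{abstract}

\maketitle \tableofcontents

\section{Introduction}

Minimizing an entropy under a convex constraint selects the limit in
a conditional law of large numbers. When the constraint involves
unbounded functions the minimum need not be attained, and one has to
describe the limit of the minimizing sequences instead.

\subsection*{Generalized entropic projections}
Consider an entropy $I(fR)=\IZ\gamma^*(f)\,dR$ with a strictly convex
integrand, and a convex set
$$\CC=\Big\{Q;\ \IZ\theta\,dQ\in C\Big\}.$$
If all the minimizing sequences of $I$ on $\CC$ tend in variation to
one measure $Q_*$, this measure is called the \emph{generalized
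entropic projection}. The notion is due to Csisz\'ar
\cite{Csi84,Csi95}, who showed that $Q_*$ can violate the constraint.

\subsection*{L\'eonard's theorem}
In \cite{Leo10}, this loss is accounted for by singular linear forms.
The entropy is extended to the dual of an Orlicz space by
$\Ib(\ell)=I(\ell^a)+I^s(\ell^s)$, where $\ell^a$ and $\ell^s$ are the
absolutely continuous and singular parts of $\ell$. The extended
problem has solutions, with a common absolutely continuous part $\Qd$
\cite[Theorem 4.1]{Leo10}. The central result of that article is its
Theorem 4.7, restated as Theorem 5.6. For a superlinear $\gamma^*$ and
a weakly closed $\CC$ which meets $\dom I$, it asserts that
\begin{quote}
\emph{the two problems have the same value, which is at least
$I(\Qd)$, and all the minimizing sequences tend to $\Qd$, weakly and
in variation; thus $Q_*=\Qd$,}
\end{quote}
in each of the following cases:
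\begin{enumerate}
\item[(L1)] there are finitely many moment constraints and $\CC$ meets
the intrinsic core of $\dom I$;
\item[(L2)] $\CC$ has an interior point for the Orlicz norm.
\end{enumerate}

\subsection*{Earlier proofs}
The proof in \cite{Leo10} starts from the main theorems of
\cite{Leo08}. These rest on the saddle-point theory of \cite{Leo10b},
on convex conjugacy in Riesz spaces and on dual problems posed on
cones of a bidual. It goes on with two duality criteria, the
semicontinuity of primal and dual value functions, and a theorem of
Borwein and Lewis \cite{BL94}. We know of no other general proof that
$Q_*=\Qd$; Csisz\'ar's example had been analyzed in these terms by
L\'eonard and Najim \cite{LN02}.

The closest later work is by Csisz\'ar and Mat\'u\v s \cite{CM12}. They
take $C$ to be a point of $\R^K$ and integrands whose domain is a
half-line, and deduce from a Pythagorean identity that minimizing
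sequences converge locally in measure to a function built from a dual
solution. They also treat boundary points. Their Pythagorean identity
does not involve the extended problem. Recently, Ram, Larsson, Ruf and
Ramdas \cite{RLRR26} studied relative entropy on weak-$*$ closures of
convex sets of probability measures. They observe that elements with
infinite entropy can obstruct duality; compare Example \ref{ex-1}.

\subsection*{Presentation of the results}
Our proof is made of two observations. First, a midpoint inequality
for $\Ib$ gives at once the uniqueness of $\Qd$ and the convergence to
$\Qd$, so that only the equality of the values is at stake. Second,
one should take a Lagrange multiplier for the \emph{original} problem.
By Young's inequality it bounds the \emph{extended} problem from
below, and the case of equality is the formula for $\Qd$. No dual
problem for $\Ib$ and no semicontinuity of a value function is needed.
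Beyond textbook analysis, we only use the classical decomposition
$\ell=\ell^a+\ell^s$, which is already required to define $\Ib$.

The main results are Theorems \ref{thm-att} and \ref{thm-main}. They
cover (L1) with a weaker qualification. They depart from the printed
statement at two points, because it is false at these points.
\begin{enumerate}[(i)]
\item Condition (L2) implies neither the equality of the values nor
$Q_*=\Qd$, even for the relative entropy (Examples \ref{ex-1} and
\ref{ex-2}). We ask for an interior point with finite entropy and for
a closure condition, the latter being necessary. Proposition
\ref{prop-iff} settles all the remaining cases by a necessary and
sufficient condition.
\item Convergence in variation is obtained in \cite{Leo10} from the
fact that constants lie in the small Orlicz space. This follows from
superlinearity if $\gamma^*$ does not depend on the point of $\ZZ$.
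Otherwise we assume it, since the conclusion can fail without it
(Example \ref{ex-3}).
\end{enumerate}
As a complement, Theorem \ref{thm-rep} gives a direct proof of the
formula $\Qd=\gamma'(\langle\omega,\theta\rangle)R$ of
\cite[Theorem 4.1]{Leo10} for infinitely many constraints. In that
generality we do not claim, as is done there, that $\omega$ solves an
extended dual problem; see Example \ref{ex-4}. The applications to
dominating points are not discussed.

The tools are not new. The midpoint argument is Csisz\'ar's
\cite{Csi75,Csi95}. Lemma \ref{lem-conj} goes back to Rockafellar
\cite{Roc68,Roc71} and Kozek \cite{Koz79}, and Lemma \ref{lem-mult} is
an algebraic form of Fenchel duality \cite{Roc74}; both are proved
below. Identity \eqref{eq-young} is a version with a singular term of
the Pythagorean identities of \cite{Csi95,CM12}, and its case of
equality appears in \cite{Leo08}. The link between the Yosida--Hewitt
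decomposition and almost everywhere approximation, used in Theorem
\ref{thm-rep}, comes from Bukhvalov and Lozanovskii \cite{BuL73}.

\subsection*{Outline of the paper}
Section \ref{sec-setting} fixes the setting. The whole proof of the
main results is in Section \ref{sec-minseq}. Section \ref{sec-proj}
deals with the projection and its representation, and Section
\ref{sec-hyp} with the role of the hypotheses.

\subsection*{Notation}
We put $\dom F=\{F<\infty\}$ and
$I_\varphi(u)=\IZ\varphi_z(u(z))\,R(dz)$, and often omit $z$. A point
$x$ of a convex set $S$ belongs to its intrinsic core $\icor S$ if
$S-x$ is absorbing in the vector space that it spans. The topological
dual of $X$ is $X'$. All functions on $\ZZ$ are measurable.

\section{Entropy minimization and its extension}\label{sec-setting}

The setting is that of \cite[Section 2]{Leo10}. Throughout, $R$ is a
bounded, complete, positive measure on $\ZZ$. An \emph{exhaustion} is
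an increasing sequence $(B_k)$ of measurable sets whose union has full
measure.

\subsection{Orlicz spaces}
For a Young function $\rho$, possibly depending on $z$, the space
$L_\rho$ (resp.\ $E_\rho$) consists of the $u$ with
$I_\rho(\alpha u)<\infty$ for some (resp.\ all) $\alpha>0$. It is
normed by $\|u\|_\rho=\inf\{\beta>0;I_\rho(u/\beta)\le1\}$. By
H\"older's inequality $\|uf\|_1\le2\|u\|_\rho\|f\|_{\rho^*}$, we may
identify $f\in L_{\rho^*}$, the measure $fR$ and the form
$u\mapsto\IZ uf\,dR$.

A form $\ell\in L_\rho'$ is \emph{singular} if each $v\in L_\rho$ has
an exhaustion $(B_k)$ such that $\langle vh,\ell\rangle=0$ whenever $h$
is bounded and vanishes outside some $B_k$. It is classical
\cite{Koz79,RR91,Zaa83} that every $\ell\in L_\rho'$ splits uniquely as
\begin{equation}\label{eq-dec}
\ell=\ell^a+\ell^s,\qquad \ell^a\in L_{\rho^*},\quad
\ell^s\text{ singular}.
\end{equation}
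For $L_\rho=L_\infty$ and $L_{\rho^*}=L_1$, this is the Yosida--Hewitt
theorem \cite{YH52}. The general case follows by applying that theorem
to $h\mapsto\langle vh,\ell\rangle$, since $L_{\rho^*}$ is the K\"othe
dual of $L_\rho$.

\subsection{The assumptions}
Let $\gamma^*:\ZZ\times\R\to[0,\infty]$ be measurable, let $\XXo$ be the
algebraic dual of a vector space $\YYo$, and let $\theta:\ZZ\to\XXo$.

\medskip\noindent\textbf{Assumptions (A).}
\begin{itemize}
\item[(A$_{\gamma^*}$)] For almost every $z$, the function $\gamma^*_z$
is lower semicontinuous and strictly convex, and vanishes at a point
$m(z)$ interior to its domain. For some $\alpha>0$, both integrals
$I_{\gamma^*}((1\pm\alpha)m)$ are finite.
\end{itemize}
With $\gamma_z$ the convex conjugate of $\gamma_z^*$, put
\begin{gather*}
\lambda(s)=\gamma(s)-ms,\qquad \lmax(s)=\max[\lambda(s),\lambda(-s)],\\
L=L_{\lmax},\qquad E=E_{\lmax},\qquad L_*=L_{\lmaxs}.
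\end{gather*}
\begin{itemize}
\item[(A$_\theta$)] The map $y\mapsto\yt$ is an injection of $\YYo$
into $L$.
\item[(A$_C$)] The set $C\subset\XXo$ is convex.
\end{itemize}

\medskip
The functions $\lambda_z$ and $\lambda_z^*=\gamma_z^*(m(z)+\cdot)$ are
nonnegative, null at $0$ and finite near $0$. We have
$\lambda\le\lmax$ and $\lmaxs\le\lambda^*$, whence $m\in L_*$. By strict
convexity of $\gamma^*$, each subdifferential of $\gamma$ has at most
one point. Hence the case of equality in Young's inequality reads
\begin{equation}\label{eq-equality}
\gamma^*(t)+\gamma(s)=st\quad\Longrightarrow\quad t=\gamma'(s).
\end{equation}

\subsection{The minimization problems}
Let $I=I_{\gamma^*}$ on $L_*$. For $\ell\in L'$, set
$$
\Ib(\ell)=I(\ell^a)+I^s(\ell^s),\qquad
I^s(\ell^s)=\sup\{\langle u,\ell^s\rangle;\ u\in L,\ I_\gamma(u)<\infty\}\ge0,
$$
and define $T\ell\in\XXo$ by
$\langle y,T\ell\rangle=\langle\yt,\ell\rangle$. The constraint sets are
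$$
\CCb=\{\ell\in L';T\ell\in C\},\qquad \CC=\CCb\cap L_*,\qquad
\CC_0=\CC\cap\dom I.
$$
The bar is not a closure. Closures, denoted by $\cl$, and closed or
compact subsets of $L'$ always refer to $\sigma(L',L)$. The problems are
\begin{align}
&\textsl{minimize } I(f)\textsl{ subject to } f\in\CC,\tag{$\pc$}\label{pc}\\
&\textsl{minimize } \Ib(\ell)\textsl{ subject to } \ell\in\CCb.\tag{$\pbc$}\label{pbc}
\end{align}
Their values are denoted by $p$ and $\pb$; clearly $\pb\le p$. Finally,
$\Gamma^*$ is the conjugate on $\XXo$ of $\Gamma(y)=I_\gamma(\yt)$. When
$\XXo=\R^K$, the dual problem is
\begin{equation}\label{dc}
\textsl{maximize }\inf_{x\in C}\langle y,x\rangle-\Gamma(y),\quad y\in\R^K.
\tag{$\dc$}
\end{equation}

\section{Minimizing sequences}\label{sec-minseq}

\subsection{Statements of the results}

\begin{theorem}[Attainment and convergence]\label{thm-att}
Let \emph{(A)} hold, let $\CCb$ be closed and let $\pb<\infty$.
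\begin{enumerate}[(a)]
\item Problem \eqref{pbc} has solutions. They have a common absolutely
continuous part $\Qd=\fd R$, and $I(\Qd)\le\pb$.
\item If $\ell_n=f_n+\ell_n^s$ is a minimizing sequence of \eqref{pbc},
then
\begin{equation}\label{eq-conv}
\IZ|v|\,|f_n-\fd|\,dR\longrightarrow0\quad\text{for all }v\in E.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}[Minimizing sequences of \eqref{pc}]\label{thm-main}
Let \emph{(A)} hold, let $\CCb$ be closed, and assume one of the
following conditions.
\begin{enumerate}
\item $\XXo=\R^K$ and $C$ meets $\icor T(\dom I)$.
\item \begin{enumerate}[a-]
 \item The norm interior of $\CC$ in $L_*$ meets $\dom I$, and
 \item some solution of \eqref{pbc} lies in $\cl\CC_0$. If $L_*'=L$, it
 is enough that it lies in $\cl\CC$.
 \end{enumerate}
\end{enumerate}
Then:
\begin{enumerate}[(a)]
\item We have $I(\Qd)\le p=\pb<\infty$. Every minimizing sequence of
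\eqref{pc} satisfies \eqref{eq-conv}. In particular it tends to $\Qd$
for $\sigma(L_*,E)$, and also in variation if $\1\in E$.
\item We have $\Qd=\gamma'(u)R$ for some $u\in L$ with
$I_\gamma(u)<\infty$. Under \emph{(1)}, problem \eqref{dc} is attained
with value $p$, and one can take $u=\yt$ for any of its solutions $y$.
\end{enumerate}
\end{theorem}

\begin{remarks}[Comparison with the hypotheses of \cite{Leo10}]\
\begin{enumerate}[(i)]
\item Linear maps send intrinsic cores into intrinsic cores, so (L1)
implies (1). The converse is false: for the relative entropy with
respect to Lebesgue measure on $[0,1]$, $\dom I$ is the positive cone
of $L_*$, whose intrinsic core is empty.
\item The closedness of $\CCb$ is the hypothesis under which $\Qd$ is
defined in \cite{Leo10}. If $\XXo=\R^K$, it follows from the
$\sigma(L_*,L)$-closedness of $\CC$. Indeed $T:L_*\to\R^K$ is onto
(Step 1 below), so $C$ is the preimage of $\CC$ under a linear right
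inverse of $T$. The condition $\pb<\infty$ is the same as
$C\cap\dom\Gamma^*\ne\emptyset$, by Lemma \ref{lem-Gamma}.
\item Condition (2-b) is necessary for $p=\pb$, by Proposition
\ref{prop-iff}. It holds if $\CCb\cap\dom\Ib\subset\cl\CC_0$. It also
holds if $\CCb=\cl\CC$ and $L_*'=L$; the last equality is true for the
relative entropy.
\item Superlinearity of $\gamma^*$ is not assumed. It amounts to the
finiteness of $\lambda$, and therefore gives $\1\in E$ when $\gamma^*$
does not depend on $z$.
\end{enumerate}
\end{remarks}

\subsection{Two preliminary lemmas}
Replacing $\ell$, $C$ and $\gamma$ by $\ell-m$, $C-Tm$ and $\lambda$
leaves all the statements unchanged. In the proofs of Sections
\ref{sec-minseq} and \ref{sec-proj} we therefore take
$$m=0,\qquad\gamma=\lambda.$$
Let $w(z)$ be the largest of the numbers $1,\frac12,\frac13,\dots$ such
that $\lambda_z^*(\pm w(z))\le1$. Then
\begin{equation}\label{eq-w}
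0<w\le1,\qquad w\in L_*,\qquad I(wh)\le R(\ZZ)\ \text{ if }|h|\le1.
\end{equation}

\begin{lemma}\label{lem-conj}
Let $(\varphi,\rho)$ be $(\lambda,\lmax)$ or $(\lambda^*,\lmaxs)$, and
let $D=\{v\in L_\rho;I_\varphi(v)<\infty\}$. For every
$\ell=g+\ell^s\in L_\rho'$,
$$
\sup_{v\in D}\{\langle v,\ell\rangle-I_\varphi(v)\}
=I_{\varphi^*}(g)+\sup_{v\in D}\langle v,\ell^s\rangle.
$$
\end{lemma}

\begin{proof}
Young's inequality gives $\le$. For the converse, take $v,v'\in D$ and
an exhaustion $(B_k)$ associated with $\ell^s$ and $v-v'$. The function
$v\1_{B_k}+v'\1_{\ZZ\setminus B_k}$ is in $D$, and $\ell^s$ takes on it
the value $\langle v',\ell^s\rangle$. By dominated convergence, the
left-hand side is thus at least
$$\IZ[gv-\varphi(v)]\,dR+\langle v',\ell^s\rangle.$$
It remains to make the integral approach $I_{\varphi^*}(g)$. List the
rationals as $q_1=0,q_2,\dots$ Among the $q\in\{q_1,\dots,q_k\}$ with
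$\varphi_z(q)+\rho_z(q/k)\le k$, let $v_k(z)$ be the first maximizer of
$qg(z)-\varphi_z(q)$. Then $v_k\in D$, since $R$ is bounded. The
interval $\dom\varphi_z$ has interior points, and each of its rationals
is eventually admitted. Hence
$0\le gv_k-\varphi(v_k)\uparrow\varphi^*(g)$, and monotone convergence
applies.
\end{proof}

\begin{lemma}\label{lem-mult}
Let $F$ be a $(-\infty,\infty]$-valued convex function on a vector
space $V$ and let $S\subset V$ be convex. If $c=\inf_SF$ is finite and
$0\in\icor(\dom F-S)$, there is a linear form $\zeta$ on $V$ with
$$F(g)\ge c+\zeta(g-f),\qquad g\in V,\ f\in S.$$
In particular $\zeta$ is bounded below on $S$, so it vanishes on any
subspace $N$ such that $S+N=S$.
\end{lemma}

\begin{proof}
The function $H(x)=\inf_{f\in S}F(f+x)$ is convex, with $H(0)=c$ and
$\dom H=\dom F-S$. As $0\in\icor\dom H$, its directional derivative
$\inf_{t>0}[H(tx)-c]/t$ is finite and sublinear on the span of
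$\dom H$. By the Hahn--Banach theorem it dominates a linear form
$\zeta$, which we extend linearly to $V$. Then
$c+\zeta(g-f)\le H(g-f)\le F(g)$.
\end{proof}

\subsection{Attainment and convergence}

\begin{proof}[Proof of Theorem \ref{thm-att}]
By Lemma \ref{lem-conj},
$\Ib(\ell)=\sup_{u\in L}\{\langle u,\ell\rangle-I_\lambda(u)\}$. So
$\Ib$ is convex and lower semicontinuous, and $\|\ell\|\le\Ib(\ell)+1$.
Its sublevel sets are compact by the Banach--Alaoglu theorem. Hence
\eqref{pbc} has a solution $\lh=\fd+\lh^s$, and $I(\fd)\le\pb$ because
$I^s\ge0$.

For $t\in\dom\gamma^*_z$, put
$$
\Delta_z(t)=\gamma_z^*(t)+\gamma_z^*(\fd(z))
-2\gamma_z^*\Big(\frac{t+\fd(z)}2\Big).
$$
This is positive for $t\ne\fd(z)$, by strict convexity. It increases as
$t$ moves away from $\fd(z)$ on either side, because the chord slopes
of $\gamma_z^*$ increase. Thus $\Delta_z(t_n)\to0$ forces
$t_n\to\fd(z)$. Since $I^s$ and $\CCb$ are convex, every
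$\ell=f+\ell^s\in\CCb\cap\dom\Ib$ satisfies
\begin{equation}\label{eq-mid}
\IZ\Delta(f)\,dR\le\Ib(\ell)+\Ib(\lh)-2\Ib\Big(\frac{\ell+\lh}2\Big)
\le\Ib(\ell)-\pb.
\end{equation}
If $\ell$ is a solution we get $f=\fd$, which proves (a).

For (b), it suffices that each subsequence has a further subsequence
satisfying \eqref{eq-conv}. By \eqref{eq-mid} we may therefore assume
that $f_n\to\fd$ almost everywhere. Let $v\in E$ and $k\ge1$. Young's
inequality gives $k|vf_n|\le\lmax(kv)+\lambda^*(f_n)$. With the
integrable function $G=|v\fd|+\lmax(kv)/k$, it follows that
$$
\IZ|v||f_n-\fd|\,dR\le\IZ\min\big(|v||f_n-\fd|,G\big)\,dR+\frac{I(f_n)}k.
$$
The right-hand side tends to $\pb/k$ by dominated convergence, and $k$
is arbitrary.
\end{proof}

\subsection{Equality of the values}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Under either condition, $p<\infty$.

\step{Step 1: the set $\dom I-\CC$ is absorbing in $L_*$}
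Under (2-a) it contains a ball around $0$. Assume (1). For $y\ne0$, the
function $f=w\sgn\yt$ is in $\dom I$ and $\langle y,Tf\rangle>0$. So
$T(\dom I)$, which contains $0$, spans $\R^K$. By (1), $T(\dom I)-C$ is
then absorbing in $\R^K$. Its preimage in $L_*$ is $\dom I-\CC$.

\step{Step 2: a multiplier}
Lemma \ref{lem-mult} provides a linear form $\zeta$ on $L_*$ such that
$$\zeta(f)\ge p+\sup_{g\in\dom I}\{\zeta(g)-I(g)\},\qquad f\in\CC.$$
This form is continuous. Under (2-a), this is because it is bounded
below on a ball. Under (1), it vanishes on $L_*\cap\ker T$, so that
$\zeta=\yt$ for some $y\in\R^K$. Write $\zeta=u+\zeta^s$ with $u\in L$,
as in \eqref{eq-dec}. By Lemma \ref{lem-conj} the supremum above is
$I_\gamma(u)+\sup_{\dom I}\zeta^s$. Therefore $I_\gamma(u)<\infty$ and
\begin{equation}\label{eq-mult}
\langle u,\ell\rangle-I_\gamma(u)\ge p
\end{equation}
for all $\ell\in\CC_0$, and for all $\ell\in\CC$ if $\zeta^s=0$.

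It follows that \eqref{eq-mult} holds at some solution $\lh$ of
\eqref{pbc}. Under (2), pass to the closure and use (2-b). Under (1) we
have $\zeta^s=0$, the left-hand side depends only on $T\ell$, and
$T\lh\in C=T\CC$.

\step{Step 3: Young's inequality}
By the definition of $\Ib$,
\begin{equation}\label{eq-young}
\begin{split}
\pb=\big[\langle u,\lh\rangle-I_\gamma(u)\big]
&+\IZ\big[\gamma^*(\fd)+\gamma(u)-u\fd\big]\,dR\\
&+\big[I^s(\lh^s)-\langle u,\lh^s\rangle\big].
\end{split}
\end{equation}
The first term is at least $p$, the other two are nonnegative, and
$\pb\le p$. Hence $p=\pb$. The minimizing sequences of \eqref{pc} are
then minimizing for \eqref{pbc}, and (a) follows from Theorem
\ref{thm-att}. Moreover the integral vanishes, so $\fd=\gamma'(u)$ by
\eqref{eq-equality}.

Under (1), identity \eqref{eq-young} is valid with $u=\yt$ for every
$y\in\dom\Gamma$, and gives $\sup(\dc)\le\pb$. The vector $y$ of Step 2
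attains this bound. Any solution of \eqref{dc} satisfies
\eqref{eq-mult} on $\CCb$, so the previous paragraph applies to it.
\end{proof}

\section{Entropic projections}\label{sec-proj}

\subsection{The generalized projection}
In Csisz\'ar's language, Theorem \ref{thm-main} reads as follows.

\begin{corollary}
Under the hypotheses of Theorem \ref{thm-main}, and if $\1\in E$, the
generalized entropic projection $Q_*$ on $\CC$ exists. It equals $\Qd$,
and $I(Q_*)\le\inf_\CC I$.
\end{corollary}

\subsection{Its representation}
With finitely many constraints, Theorem \ref{thm-main} expresses $\Qd$
in terms of $\theta$. The same two lemmas yield such an expression in
general.

\begin{lemma}\label{lem-Gamma}
Under \emph{(A)}, $\dom\Gamma^*=T(\dom\Ib)$.
\end{lemma}

\begin{proof}
Lemma \ref{lem-conj} gives $\Gamma^*(T\ell)\le\Ib(\ell)$. Conversely, let
$\Gamma^*(x)<\infty$ and extend $\yt\mapsto\langle y,x\rangle$ to a linear
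form $\ell_0$ on $L$. Apply Lemma \ref{lem-mult} to
$F=I_\lambda-\ell_0$, whose domain is absorbing, and to
$S=\langle\YYo,\theta\rangle$. The form $\ell=\ell_0+\zeta$ agrees with
$\ell_0$ on $S$ and satisfies $\ell\le I_\lambda+\Gamma^*(x)$. So it is
continuous, $T\ell=x$ and $\Ib(\ell)\le\Gamma^*(x)$.
\end{proof}

\begin{theorem}\label{thm-rep}
Let \emph{(A)} hold and let $\CCb$ be closed. Assume that $C$ meets
$\icor\dom\Gamma^*$, or one of the conditions of Theorem
\ref{thm-main}. Then there is a linear form $\omega$ on $\XXo$ such that
$$
\Qd=\gamma'(\langle\omega,\theta\rangle)\,R,\qquad
I_\lambda(\langle\omega,\theta\rangle)<\infty,
$$
and $\langle\omega,\theta\rangle$ is the almost everywhere limit of a
sequence $\langle y_k,\theta\rangle$ with $y_k\in\YYo$.
\end{theorem}

\begin{proof}
We look for a function $u\in L_1(wR)$ with $\fd=\gamma'(u)$ and
$I_\lambda(u)<\infty$, a linear form $\zeta$ on $L_*$ vanishing on
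$L_*\cap\ker T$, and an exhaustion $(B_k)$ such that
\begin{equation}\label{eq-local}
\zeta(wh)=\IZ uwh\,dR\quad
\text{for bounded $h$ vanishing outside some }B_k.
\end{equation}
Under the conditions of Theorem \ref{thm-main}, its proof supplies
them, because $\zeta-u$ is singular.

\step{Construction when $C$ meets $\icor\dom\Gamma^*$}
Let $D=\dom\Gamma^*$ and $S=T^{-1}(C\cap D)\subset L'$. By Lemma
\ref{lem-Gamma}, $\dom\Ib-S=T^{-1}(D-(C\cap D))$, and $0$ is in the
intrinsic core of this set. Lemma \ref{lem-mult} gives a form $\zeta$,
null on $\ker T$, with $\Ib(\ell)\ge\pb+\zeta(\ell-\lh)$, where $\lh$
solves \eqref{pbc}. Taking $\ell=g$ and $\ell=\lh+g$, we get
\begin{equation}\label{eq-sub}
\zeta(g)\le I(g)+\zeta(\lh),\qquad
\zeta(g)\le I(\fd+g)-I(\fd),\qquad g\in L_*.
\end{equation}
By the first inequality and \eqref{eq-w}, $h\mapsto\zeta(wh)$ is
continuous on $L_\infty$. The Yosida--Hewitt theorem yields
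$u\in L_1(wR)$ and $(B_k)$ satisfying \eqref{eq-local}. In the second
inequality take $g=qw\1_A$, with $q$ rational and $A\subset B_k$
arbitrary. This shows that almost everywhere
$$\gamma^*(\fd+qw)\ge\gamma^*(\fd)+uqw\quad\text{for all rational }q,$$
hence for all real $q$ by convexity. So $\gamma(u)=u\fd-\gamma^*(\fd)$ and
$\fd=\gamma'(u)$. Finally, the first inequality with $g=\fd\1_A$ and
$A=B_k\cap\{|\fd|\le kw\}$ gives $\int_A\gamma(u)\,dR\le\zeta(\lh)$.
Letting $k\to\infty$, we obtain $I_\lambda(u)<\infty$.

\step{Approximation}
In $L_1(B_k,wR)$, a bounded function $h$ which annihilates every $\yt$
satisfies $T(wh\1_{B_k})=0$, and so annihilates $u$ by
\eqref{eq-local}. By the Hahn--Banach theorem there is $y_k\in\YYo$ with
$$\int_{B_k}|u-\langle y_k,\theta\rangle|\,w\,dR\le2^{-k}.$$
Hence $\langle y_k,\theta\rangle\to u$ almost everywhere. Set
$\langle\omega,x\rangle=\lim_k\langle y_k,x\rangle$ on the subspace of
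$\XXo$ where this limit exists in $\R$, and extend $\omega$ linearly.
\end{proof}

\section{About the hypotheses}\label{sec-hyp}

\subsection{A necessary and sufficient condition}
By Theorem \ref{thm-att}, when $\CCb$ is closed and $p<\infty$,
conclusion (a) of Theorem \ref{thm-main} is equivalent to $p=\pb$. This
equality can be characterized without any qualification. Let
$p_\varepsilon$ be the infimum of $I$ on the open
$\varepsilon$-neighborhood of $\CC_0$ in $L_*$.

\begin{proposition}\label{prop-iff}
Let \emph{(A)} hold, let $\CCb$ be closed and let $p<\infty$. Then
$p=\pb$ if and only if some solution of \eqref{pbc} lies in $\cl\CC_0$
and $\lim_{\varepsilon\downarrow0}p_\varepsilon=p$. For the relative
entropy, the second requirement is always met.
\end{proposition}

\begin{proof}
Choose $f_n$ within $1/n$ of $\CC_0$ with $I(f_n)\le p_{1/n}+1/n$. By
compactness $(f_n)$ has a cluster point $\ell$. It lies in
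$\cl\CC_0\subset\CCb$, and
$\pb\le\Ib(\ell)\le\lim_\varepsilon p_\varepsilon\le p$. This proves
necessity.

Conversely, under (2-a) the derivation of \eqref{eq-mult} used no other
property of $\CC$ than its convexity. Applied to the
$\varepsilon$-neighborhood of $\CC_0$, it gives $u\in L$ with
$\langle u,\ell\rangle-I_\gamma(u)\ge p_\varepsilon$ on $\cl\CC_0$. If
this set contains a solution, \eqref{eq-young} yields
$\pb\ge p_\varepsilon$.

For the relative entropy, $\gamma^*(t)=t\log t-t+1$ on $[0,\infty)$ and
$\lmaxs(t)=\gamma^*(1+|t|)$. On $\dom I$ we have $I=I_\phi+I_\psi$ with
$\phi(t)=\gamma^*(\min(|t|,1))$ and $\psi(t)=\gamma^*(\max(t,1))$. As
$\phi$ is bounded and uniformly continuous, $I_\phi$ is uniformly
continuous on $L_1$, hence on $L_*$. As $0\le\psi\le\lmaxs$ and
$\lmaxs(2t)\le4\lmaxs(t)$, the convex function $I_\psi$ is bounded on
every ball of $L_*$, hence Lipschitz on every ball. So $I$ is uniformly
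continuous on bounded subsets of its domain. Its sublevel sets being
bounded, $p_\varepsilon\to p$.
\end{proof}

\subsection{Some examples}
The first two examples use the relative entropy on
$\ZZ=[0,\infty)\cup\{*\}$, with $R=e^{-z}dz+\delta_*$. Let $v(z)=z$ on
$[0,\infty)$ and $v(*)=1$, so that $v\in L$ and $\IZ v\,dR=2$. Put
$c=e^2$, so that $\gamma^*(c)=c+1$.

We need a singular form which carries a moment to infinity, in the
spirit of \cite{Csi84,LN02}. The functions
$g_n=n^{-1}e^z\1_{[n,n+1]}$ have bounded entropy, hence a cluster point
$\xi\in L'$. It vanishes on the functions supported by
$[0,k]\cup\{*\}$, so it is singular. If $u\in L$ and
$\IZ e^u\,dR<\infty$, Young's inequality gives
$$
\langle u,g_n\rangle\le\int_{[n,n+1]}(g_n\log g_n+e^u)\,dR\le1+o(1).
$$
Together with a direct computation, this shows that
$$
I^s(\xi)\le1,\qquad\langle\1_{[0,\infty)},\xi\rangle=0,\qquad
\langle v,\xi\rangle=1.
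$$

\begin{example}[Condition (L2) is not sufficient]\label{ex-1}
Take $\theta=(\1_{[0,\infty)},v)$ and
$C=(-\infty,0]\times[c,\infty)$. Then $\CCb$ is closed. The function
equal to $-1$ on $[0,\infty)$ and to $c+2$ at $*$ is interior to $\CC$.
The set $\CC_0$ consists of the functions $t\1_{\{*\}}$ with $t\ge c$,
so $Q_*=c\delta_*$ and $p=I(Q_*)=c+2$. All the hypotheses of
\cite[Theorems 4.7 and 5.6]{Leo10} hold. But $\1_{\{*\}}+(c-1)\xi$
belongs to $\CCb$, so that
$$I(\Qd)\le\pb\le c<p=I(Q_*).$$
The values differ, and $Q_*\ne\Qd$.
\end{example}

\begin{example}[Condition (2-a) alone is not sufficient]\label{ex-2}
Let $\YYo$ be spanned by $v$ and the functions $v_k=v\1_{[0,k]}$,
$k\ge1$, and let $\theta(z)$ be the evaluation at $z$. Take
$$
\CCb=\{\ell;\ \langle v,\ell\rangle\ge c+1\text{ and }
\langle v_k,\ell\rangle\le1\text{ for all }k\}.
$$
The $v_k$ are bounded in $L$, so $(c+2)\1_{\{*\}}\in\dom I$ is interior
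to $\CC$. Letting $k\to\infty$, we see that every $f\in\CC$ has
$f(*)\ge c$. Hence $p$ and $I(Q_*)$ are at least $c+1$. But
$\1+(c-1)\xi\in\CCb$, so $I(\Qd)\le\pb\le c-1$.
\end{example}

\begin{example}[Superlinearity and convergence in variation]\label{ex-3}
On $(0,1]$ with Lebesgue measure, take $\gamma_z^*(t)=z^2t^2$,
$\theta(z)=z$ and $C=\R$. Each $\gamma_z^*$ is superlinear, (A), (L1)
and (L2) hold, and $\Qd=0$. The functions $f_n=n\1_{(0,1/n]}$ satisfy
$I(f_n)=1/(3n)$ and $\|f_n\|_1=1$. They form a minimizing sequence
which does not tend to $\Qd$ in variation.
\end{example}

\begin{example}[The form $\omega$ need not commute with the integral]\label{ex-4}
On $[0,1]$ with Lebesgue measure, take the Fermi--Dirac entropy:
$\gamma=\log\cosh$, $L=L_1$, and $\dom I$ is the closed unit ball of
$L'=L_\infty$. Let $\YYo$ consist of the continuous functions with mean
zero and let $\theta(z)$ be the evaluation at $z$, so that
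$\ker T=\R\1$. Put $u(z)=-2-\log z$, $f=\tanh u$ and $C=\{Tf\}$.

For small $t<0$ we have $\|f+t\|_\infty<1$, so $C$ meets
$\icor\dom\Gamma^*$. For $t>0$, $I(f+t)=\infty$. For $t\le0$,
$I(f+t)\ge I(f)+t\IZ u\,dR=I(f)-t$. Hence $\fd=f$, and
$\Qd=\gamma'(\langle\omega,\theta\rangle)R$ forces
$\langle\omega,\theta\rangle=u$. Yet $\IZ u\,dR=-1$, while
$\langle\omega,T\1\rangle=0$. So $\langle\omega,\theta\rangle$ cannot be
identified with $\omega\circ T$, as it is in the extended dual problem
of \cite[Theorem 4.1-(b)]{Leo10}.
\end{example}

\begin{thebibliography}{99}

\bibitem{BL94} J.~M. Borwein and A.~S. Lewis, Strong rotundity and
optimization. \emph{SIAM J. Optim.} 4 (1994), 146--158.

\bibitem{BuL73} A.~V. Bukhvalov and G.~Ya. Lozanovskii, Sets closed in
measure in spaces of measurable functions. \emph{Dokl. Akad. Nauk SSSR}
212 (1973), 1273--1275.

\bibitem{Csi75} I. Csisz\'ar, $I$-divergence geometry of probability
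distributions and minimization problems. \emph{Ann. Probab.} 3 (1975),
146--158.

\bibitem{Csi84} I. Csisz\'ar, Sanov property, generalized
$I$-projection and a conditional limit theorem. \emph{Ann. Probab.} 12
(1984), 768--793.

\bibitem{Csi95} I. Csisz\'ar, Generalized projections for non-negative
functions. \emph{Acta Math. Hungar.} 68 (1995), 161--186.

\bibitem{CM12} I. Csisz\'ar and F. Mat\'u\v s, Generalized minimizers of
convex integral functionals, Bregman distance, Pythagorean identities.
\emph{Kybernetika} 48 (2012), 637--689. arXiv:1202.0666.

\bibitem{Koz79} A. Kozek, Convex integral functionals on Orlicz spaces.
\emph{Comment. Math. Prace Mat.} 21 (1979), 109--135.

\bibitem{Leo08} C. L\'eonard, Minimization of entropy functionals.
\emph{J. Math. Anal. Appl.} 346 (2008), 183--204. arXiv:0710.1462.

\bibitem{Leo10b} C. L\'eonard, Convex minimization problems with weak
constraint qualifications. \emph{J. Convex Anal.} 17 (2010), 321--348.

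\bibitem{Leo10} C. L\'eonard, Entropic projections and dominating
points. \emph{ESAIM Probab. Stat.} 14 (2010), 343--381. Statements and
their numbers refer to arXiv:0711.0206, revised version of March 2009.

\bibitem{LN02} C. L\'eonard and J. Najim, An extension of Sanov's
theorem: application to the Gibbs conditioning principle.
\emph{Bernoulli} 8 (2002), 721--743.

\bibitem{RLRR26} A. Ram, M. Larsson, J. Ruf and A. Ramdas, Strong
duality for the GROW criterion. Preprint (2026), arXiv:2606.24768.

\bibitem{RR91} M.~M. Rao and Z.~D. Ren, \emph{Theory of Orlicz Spaces}.
Marcel Dekker, 1991.

\bibitem{Roc68} R.~T. Rockafellar, Integrals which are convex
functionals. \emph{Pacific J. Math.} 24 (1968), 525--539.

\bibitem{Roc71} R.~T. Rockafellar, Integrals which are convex
functionals, II. \emph{Pacific J. Math.} 39 (1971), 439--469.

\bibitem{Roc74} R.~T. Rockafellar, \emph{Conjugate Duality and
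Optimization}. SIAM, 1974.

\bibitem{YH52} K. Yosida and E. Hewitt, Finitely additive measures.
\emph{Trans. Amer. Math. Soc.} 72 (1952), 46--66.

\bibitem{Zaa83} A.~C. Zaanen, \emph{Riesz Spaces II}. North-Holland,
1983.

\end{thebibliography}

\end{document}
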